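\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mon}[1]{\overleftarrow{#1}}
\newcommand{\com}[1]{\overrightarrow{#1}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[A short proof of the Nucleus Theorem]{Coalgebras only see projectives:\\ a short proof of the Nucleus Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nucleus Theorem of Pavlovic and Hughes says that, once idempotents split, the two Eilenberg--Moore resolutions of an adjunction commute, and that together they produce an adjunction which is both monadic and comonadic. We derive it from two observations: the carrier of a coalgebra is a retract of a free object, and on such retracts the comparison functor into algebras is already an equivalence. The proof uses no monadicity theorem and no equalizers or coequalizers.
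\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Idea and result}

\begin{definition}[\cite{PH}]
An adjunction $F=(F^*\dashv F_*\colon\B\to\A)$ is \emph{nuclear} if $F^*$ is comonadic and $F_*$ is monadic.
\end{definition}

\para{Explanation.} Write $\mon F=F_*F^*$ for the monad on $\A$ and $\com F=F^*F_*$ for the comonad on $\B$. There are comparison functors into the categories of coalgebras and of algebras,
\[
J\colon \A\to\B^{\com F}\qquad\text{and}\qquad K\colon\B\to\A^{\mon F},
\]
and $F$ is nuclear when both are equivalences. One can force $K$ to be an equivalence by passing to the free--forgetful adjunction $\M F$ of the monad. One can force $J$ to be an equivalence by passing to the forgetful--cofree adjunction $\C F$ of the comonad. The question is whether each repair undoes the other.

\para{Claim.} If idempotents split, it does not. There is an adjunction $\N F$ between $\B^{\com F}$ and $\A^{\mon F}$, the \emph{nucleus}, with natural equivalences
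\[
\C\M F\ \simeq\ \N F\ \simeq\ \M\C F .
\]
This is the Nucleus Theorem \cite[\S5.2]{PH}. It is stated in full as Thm.~\ref{thm:main} below.

\para{Upshot.} Here is the reason. The functor $K$ is fully faithful on the free objects $F^*a$. It therefore restricts to an equivalence between their retracts and the retracts of free algebras. This restriction loses no coalgebras, because the counit law of a coalgebra $y\to F^*F_*y$ exhibits $y$ as a retract of a free object. So $F$ and $\M F$ have equivalent categories of coalgebras, which is the first equivalence claimed. The second is its dual.

\subsection{Background}\label{sec:background}

The study of coalgebras over algebras goes back to Barr \cite{Barr}. The adjunction $\N F$ originates in work of Kataoka and Pavlovic \cite{KP}. The proof of the theorem in \cite{PH} builds an adjoint to a comparison functor out of split equalizers, and then chases diagrams to show that both composites are isomorphic to identities. According to \cite[\S1.2]{PH}, Lack had reached what appears to be an equivalent statement in seven unpublished pages in 1999. We know that argument only from their report.

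Two published results are close to ours. Pavlovic and Seidel \cite{PS} show, for Cauchy complete categories, that $\B^{\com F}$ is equivalent to a category of projective algebras with specially defined ``consistent'' morphisms. The link between coalgebras and projective algebras, and the consequence that $\B^{\com F}$ depends only on the monad, are thus already in their work. Mesablishvili \cite{Mes} shows, for Cauchy complete $\B$, that $F^*$ is comonadic if and only if the free algebra functor is.

The separability methods of \cite{Mes}, like the split monadicity criterion of \cite{JT} and its source in Par\'e's work \cite{Pare}, offer another short route to the theorem. The forgetful functor of $\B^{\com F}$ is a natural retract of a functor that factors through the left adjoint of $\N F$, and one can deduce that this left adjoint is comonadic. That route rests on Beck's theorem, on the creation of split equalizers of coalgebras, and on a lemma that retracts of split pairs have split equalizers. The proof below needs none of the three.

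Its ingredients are classical. Full faithfulness on free objects underlies Kleisli's construction \cite{Kleisli}, and restricting comparison functors to projectives is the subject of \cite{Sobral}. What we contribute is the step of restricting \emph{both comonads} to projectives before taking coalgebras. The two comonads are then equivalent, so no inverse functor, coalgebra structure or new kind of morphism has to be devised.

\subsection{Overview}
Sec.~\ref{sec:setting} fixes the standard notation, and Sec.~\ref{sec:nucleus} defines the nucleus. The argument outlined above is in Sec.~\ref{sec:key}. The theorem, with its naturality and its square of units, is read off in Sec.~\ref{sec:theorem}. The Appendix recalls idempotent completions. No result of \cite{PH}, \cite{PS} or \cite{Mes} is assumed.

\section{From adjunctions to their final resolutions}\label{sec:setting}

\subsection{Monads and comonads have final resolutions}
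Let $F$ have unit $\eta$ and counit $\varepsilon$. We write algebras as $(x,\alpha)$, coalgebras as $(y,\beta)$, and their forgetful functors as $U$ and $V$. The comparison functors are
\[
Ja=(F^*a,\,F^*\eta_a),\qquad Kb=(F_*b,\,F_*\varepsilon_b),
\]
so that $VJ=F^*$ and $UK=F_*$. The Eilenberg--Moore resolutions \cite{EM} are
\begin{align*}
\M F&=\big(KF^*\dashv U\colon \A^{\mon F}\to\A\big), &&\text{with unit $\eta$, and counit $\alpha$ at $(x,\alpha)$;}\\
\C F&=\big(V\dashv JF_*\colon \B\to\B^{\com F}\big), &&\text{with unit $\beta$ at $(y,\beta)$, and counit $\varepsilon$.}
\end{align*}
The first depends only on the monad of $F$, and the second only on its comonad. \emph{Duality} will mean passing to opposite categories. It exchanges $\A$ with $\B$, $J$ with $K$, and $\M$ with $\C$.

\subsection{Morphisms of adjunctions lift to the resolutions}\label{sec:morphisms}
Let $G=(G^*\dashv G_*\colon\B'\to\A')$ be another adjunction. As in \cite{PH}, a \emph{morphism} $\Phi=(P,Q,\lambda,\rho)\colon F\to G$ consists of functors $P\colon\A\to\A'$ and $Q\colon\B\to\B'$ and natural isomorphisms $\lambda\colon QF^*\to G^*P$ and $\rho\colon PF_*\to G_*Q$, such that
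\[
\chi=G_*\lambda\circ\rho F^*\colon P\mon F\to\mon GP
\qquad\text{and}\qquad
\kappa=G^*\rho\circ\lambda F_*\colon Q\com F\to\com GQ
\]
satisfy
\begin{equation}\label{eq:morphism}
\chi\circ P\eta=\eta P,\qquad \varepsilon Q\circ\kappa=Q\varepsilon .
\end{equation}
It is \emph{strict}, and written $(P,Q)$, if $\lambda$ and $\rho$ are identities. It is an \emph{equivalence} if $P$ and $Q$ are equivalences. An isomorphism between parallel morphisms is a pair of natural isomorphisms between their functors, commuting with the $\lambda$s and the $\rho$s. Naturality squares of morphisms are understood to commute up to coherent isomorphisms of this kind.

We recall the standard functoriality of the resolutions \cite{Auderset,Street}. A morphism $\Phi$ lifts to algebras and coalgebras, compatibly with composition, by
\begin{equation}\label{eq:lifts}
\bar P(x,\alpha)=(Px,\ P\alpha\circ\chi_x^{-1}),\qquad
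\bar Q(y,\beta)=(Qy,\ \kappa_y\circ Q\beta).
\end{equation}
The components of $\rho$ and $\lambda$ are homomorphisms, and form isomorphisms $\bar\rho\colon\bar PK\to KQ$ and $\bar\lambda\colon\bar QJ\to JP$. Setting
\[
\M\Phi=(P,\bar P,\chi,\id),\qquad \C\Phi=(\bar Q,Q,\id,\kappa)
\]
makes $\M$ and $\C$ into idempotent monads on adjunctions. Their units are the strict morphisms
\[
m_F=(\Id,K)\colon F\to\M F,\qquad c_F=(J,\Id)\colon F\to\C F .
\]
The naturality squares of the units commute up to $\bar\rho$ and $\bar\lambda$ respectively, and on the nose if $\Phi$ is strict. Note that $\M\Phi$ depends only on $(P,\chi)$, and $\C\Phi$ only on $(Q,\kappa)$.

\section{The nucleus functor}\label{sec:nucleus}

\begin{proposition}\label{prop:nucleus}
There is an adjunction
\[
\N F=\big(KV\dashv JU\colon\A^{\mon F}\to\B^{\com F}\big)
\]
with unit $\beta$ at $(y,\beta)$ and counit $\alpha$ at $(x,\alpha)$. With $\N\Phi=(\bar Q,\bar P,\bar\rho V,\bar\lambda U)$, it defines a functor on adjunctions, and
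\begin{equation}\label{eq:absorb}
\C\N=\C\M,\qquad \M\N=\M\C .
\end{equation}
\end{proposition}

\begin{proof}
The composites $JU\,KV=JF_*V$ and $KV\,JU=KF^*U$ are the cofree coalgebra on the carrier and the free algebra on the carrier. The proposed unit and counit are thus the unit of $\C F$ and the counit of $\M F$. The triangle identities read
\[
F_*(\varepsilon_y\circ\beta)=\id\qquad\text{and}\qquad F^*(\alpha\circ\eta_x)=\id ,
\]
and hold by the counit law of $\beta$ and the unit law of $\alpha$.

Both $\N F$ and $\M F$ induce the comonad $KF^*U$, whose counit and comultiplication at $(x,\alpha)$ are $\alpha$ and $KF^*\eta_x$. Hence $\C\N F=\C\M F$.

The cell $\chi$ of $\N\Phi$ has components $G^*\rho_y\circ\lambda_{F_*y}=\kappa_y$, and its cell $\kappa$ has components $G_*\lambda_x\circ\rho_{F^*x}=\chi_x$. So conditions \eqref{eq:morphism} for $\N\Phi$ are just the definitions \eqref{eq:lifts}. Composition is preserved because the lifts preserve it. Finally, $\N\Phi$ and $\M\Phi$ have the same second functor $\bar P$, and in both the cell $\kappa$ has components $\chi_x$. Hence $\C\N\Phi=\C\M\Phi$. The other equation in \eqref{eq:absorb} is dual.
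\end{proof}

\section{The nucleus monad is idempotent}

\subsection{Coalgebras only see projectives}\label{sec:key}

Call an object of $\B$ \emph{projective} if it is a retract of some $F^*a$, and let $\B_0\subseteq\B$ be the full subcategory of projectives. For an adjunction $G$ with $G^*\colon\A\to\B'$, define $\B'_0\subseteq\B'$ in the same way.

\begin{proposition}\label{prop:key}
Let $(\Id,Q)\colon F\to G$ be a strict morphism, and suppose that idempotents split in $\B$. Then
\[
\bar Q\colon\B^{\com F}\to{\B'}^{\com G},\qquad (y,\beta)\mapsto(Qy,Q\beta),
\]
is an equivalence.
\end{proposition}

\begin{proof}
The comonad $\com F=F^*F_*$ takes its values in $\B_0$, so it restricts to a comonad on $\B_0$. The carrier of every coalgebra $(y,\beta)$ lies in $\B_0$, since $\varepsilon_y\circ\beta=\id$. Thus $\B^{\com F}$ is the category of coalgebras of the restricted comonad. The same holds for $G$.

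By strictness, $Q$ commutes with the comonads, their counits and their comultiplications. It restricts to an equivalence $\B_0\to\B'_0$ by Lemma~\ref{lem:kleisli} below, and this equivalence lifts to coalgebras by Lemma~\ref{lem:transport}.
\end{proof}

\begin{lemma}\label{lem:kleisli}
Under the same hypotheses, $Q$ restricts to an equivalence $\B_0\to\B'_0$.
\end{lemma}

\begin{proof}
Since $QF^*=G^*$, the functor $Q$ preserves projectives. The map
\[
Q\colon\B(y,b)\to\B'(Qy,Qb)
\]
is bijective for $y=F^*a$. Indeed, both sides transpose bijectively to $\A(a,F_*b)=\A(a,G_*Qb)$, and $f$ and $Qf$ have the same transpose $F_*f\circ\eta_a$. The map is natural in $y$, and a retract of a bijection is a bijection, so it is bijective for all projective $y$.

A projective $z$ of $\B'$ splits an idempotent on some $QF^*a$. By full faithfulness, this idempotent is $Qe$ for an idempotent $e$ on $F^*a$. Let $y$ split $e$. Then $y$ is projective, and both $Qy$ and $z$ split $Qe$, so $Qy\cong z$.
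\end{proof}

\begin{lemma}\label{lem:transport}
An equivalence $Q$ that commutes strictly with two comonads, including their counits and comultiplications, lifts to an equivalence of their categories of coalgebras.
\end{lemma}

\begin{proof}
Since $Q$ is bijective on hom-sets, it preserves and reflects the equations defining coalgebras and their morphisms. So the lift is fully faithful, and every coalgebra structure on $Qy$ comes from one on $y$. Every coalgebra is isomorphic to one carried by some $Qy$, by transport along an isomorphism of carriers.
\end{proof}

\subsection{The Nucleus Theorem}\label{sec:theorem}

Let $k_F\colon F\to\underline F$ be the embedding of $F$ into its idempotent completion (see the Appendix). Following \cite{PH}, we complete before resolving, and put
\[
\widehat\M F=\M\underline F,\qquad \widehat\C F=\C\underline F,\qquad \widehat\N F=\N\underline F .
\]
The units of the monads $\widehat\M$ and $\widehat\C$ are $\hat m_F=m_{\underline F}\circ k_F$ and $\hat c_F=c_{\underline F}\circ k_F$.

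\begin{theorem}[Pavlovic--Hughes]\label{thm:main}
The idempotent monads $\widehat\M$ and $\widehat\C$ commute, and their composites are the nucleus: for every adjunction $F$ there are equivalences
\[
\widehat\C\widehat\M F\ \xleftarrow{\ \simeq\ }\ \widehat\N F\ \xrightarrow{\ \simeq\ }\ \widehat\M\widehat\C F,
\]
natural in $F$. They identify the units $\hat c_{\widehat\M F}$ and $\hat m_{\widehat\C F}$ with the arrows into $\widehat\N F$ in the commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
F \arrow[r,"\hat m_F"] \arrow[d,"\hat c_F"'] & \widehat\M F \arrow[d,"{(J,\Id)}"]\\
\widehat\C F \arrow[r,"{(\Id,K)}"'] & \widehat\N F
\end{tikzcd}
\end{equation}
where $J$ and $K$ are the comparison functors of $\underline F$. The diagonal $(J,K)\circ k_F$ is the unit of $\widehat\N$.
\end{theorem}

\begin{proof}
We first assume that idempotents split in $\A$ and $\B$, and prove the statement without the hats.

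\para{The equivalences.} By \eqref{eq:absorb}, the unit of $\C$ at $\N F$ is a morphism
\[
c_{\N F}\colon\ \N F\to\C\N F=\C\M F ,
\]
and it is natural in $F$ because $c$ is natural and $\N$ is a functor. Its second component is the identity. Its first component is the comparison functor of $\N F$ into coalgebras, which applies the left adjoint $KV$ to the unit:
\[
(y,\beta)\ \mapsto\ (Ky,K\beta).
\]
This is the functor $\bar K$ of Prop.~\ref{prop:key}, for the strict morphism $m_F=(\Id,K)$. So $c_{\N F}=(\bar K,\Id)$ is an equivalence. Dually, $m_{\N F}=(\Id,\bar J)\colon\N F\to\M\C F$ is a natural equivalence.

\para{The square.} The pair $(J,\Id)\colon\M F\to\N F$ is a strict morphism. It commutes with the adjoints because $VJ=F^*$, the two counits coincide, and the unit of $\N F$ at $Ja$ is $F^*\eta_a=J\eta_a$. Dually, $(\Id,K)\colon\C F\to\N F$ is a strict morphism. Both paths around \eqref{eq:square} equal $u_F=(J,K)$.

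Since $\bar KJa=(KF^*a,KF^*\eta_a)$, the functor $\bar KJ$ is the comparison functor of $\M F$ into coalgebras. This and its dual give the required identifications
\[
c_{\N F}\circ(J,\Id)=c_{\M F},\qquad m_{\N F}\circ(\Id,K)=m_{\C F}.
\]

\para{The completions.} For an arbitrary $F$, apply the above to $\underline F$, and precompose the square with $k_F$. Idempotents split in both categories of $\M\underline F$, so $k=k_{\M\underline F}$ is a strict equivalence. By Lemma~\ref{lem:transport}, so is
\[
\C k\colon\ \C\M\underline F\to\widehat\C\widehat\M F .
\]
It is natural in $F$, and $\C k\circ c_{\M\underline F}=\hat c_{\widehat\M F}$ by the naturality of $c$ along the strict morphism $k$. The first equivalence of the theorem is $\C k\circ c_{\N\underline F}$. The second is dual.
\end{proof}

\para{Remark.} The statement in \cite{PH} uses the sign $\cong$, while its proof constructs equivalences in the above sense. More cannot be asked. Let $\A$ be the terminal category, and let $\B$ consist of two uniquely isomorphic objects. Then $\N F$ has two coalgebras, whereas $\C\M F$ has one.

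\subsection{Consequences of the theorem}

In this subsection, idempotents split in the categories of $F$ and $G$. The completion reflects all adjunctions onto such adjunctions, so the statements carry over from $\N$ to $\widehat\N$.

\begin{corollary}
The adjunction $\N F$ is nuclear, and $\N$ is an idempotent monad with unit $u_F=(J,K)$.
\end{corollary}

\begin{proof}
The comparison functors of $\N F$ are the equivalences $\bar K$ and $\bar J$. The naturality squares of $u$ commute up to $(\bar\lambda,\bar\rho)$. Both $u_{\N F}$ and $\N u_F$ are the equivalence $(\bar K,\bar J)$, whose inverse serves as the multiplication.
\end{proof}

\begin{corollary}
If $F$ and $G$ induce the same monad, or the same comonad, then $\N F\simeq\N G$.
\end{corollary}

\begin{proof}
In the first case $\N F\simeq\C\M F=\C\M G\simeq\N G$. The second case is dual.
\end{proof}

\begin{corollary}[Mesablishvili \cite{Mes}]
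The functor $F^*$ is comonadic if and only if the free algebra functor $KF^*$ is.
\end{corollary}

\begin{proof}
Their comparison functors are $J$ and $\bar KJ$, and $\bar K$ is an equivalence.
\end{proof}

\section{Closing}

\para{Summary.} Passing from $F$ to $\M F$ can change the category $\B$ a great deal, but up to equivalence it leaves the projectives alone, and every coalgebra is carried by a projective. Dually, passing to $\C F$ leaves alone the retracts of the objects $F_*b$, which carry all the algebras. Each resolution thus preserves everything that the other one uses, and this is why they commute.

\para{Where the idempotents are needed.} In Prop.~\ref{prop:key}, splitting enters only in the second paragraph of the proof of Lemma~\ref{lem:kleisli}. Without it, $Q\colon\B_0\to\B'_0$ is still fully faithful, and hence so is $\bar Q$. The comparison functors of $\N F$ are therefore fully faithful for every adjunction $F$. Splitting idempotents in $\B$ alone makes $\N F$ comonadic, and splitting them in $\A$ alone makes it monadic.

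\appendix
\section{Idempotents and completions}

\para{Splittings.} An object $z$ \emph{splits} an idempotent $e\colon x\to x$ if there are arrows $i\colon z\to x$ and $q\colon x\to z$ with $q\circ i=\id$ and $i\circ q=e$. Functors preserve splittings. If $(z',i',q')$ is another splitting of $e$, then $q'\circ i$ and $q\circ i'$ are mutually inverse.

\para{Completions.} The \emph{idempotent (absolute, Cauchy) completion} $\underline\A$ has as objects the pairs $(x,e)$ with $e$ an idempotent on $x$. Its arrows $(x,e)\to(x',e')$ are the $f\colon x\to x'$ with $e'\circ f\circ e=f$. Idempotents split in $\underline\A$, and the embedding $x\mapsto(x,\id)$ is an equivalence exactly when they already split in $\A$ \cite[\S6.5]{Borceux}.

A functor $P$ extends by $(x,e)\mapsto(Px,Pe)$, and a transformation $\tau\colon P\to P'$ extends by $\tau_{(x,e)}=\tau_x\circ Pe$. These extensions preserve all compositions and identities, and commute with the embeddings. They therefore send an adjunction $F$ to an adjunction $\underline F$, and the embeddings form a strict morphism $k_F\colon F\to\underline F$, strictly natural in $F$.

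\para{Algebras and coalgebras inherit splittings.} Let $T$ be a monad, let $e$ be an idempotent endomorphism of an algebra $(x,\alpha)$, and let $(z,i,q)$ split $e$ in the underlying category. Put $\gamma=q\circ\alpha\circ Ti$. From $e\circ\alpha=\alpha\circ Te$ we get
\[
i\circ\gamma=\alpha\circ Ti\qquad\text{and}\qquad\gamma\circ Tq=q\circ\alpha .
\]
Since $i$ is monic, the first equation transfers the algebra laws from $\alpha$ to $\gamma$. The two equations then say that $i$ and $q$ are homomorphisms, so $(z,\gamma)$ splits $e$ among algebras. The case of coalgebras is dual.

\end{document}
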